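\documentclass[oneside,reqno,a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator{\dv}{div}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\EE}{\mathbb E}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1.}}

\begin{document}

\title[Compressible flows in a disc with no-slip boundary]
{A short proof of global existence with higher regularity for the
compressible Navier--Stokes equations in a disc with no-slip boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Xin and Yan obtained global weak solutions with higher regularity to the
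isentropic compressible Navier--Stokes equations in a disc with no-slip boundary,
for data of small energy whose density lies in $L^q$ and may vanish. We give a
shorter proof, under a weaker restriction on the viscosities. A classical
eigenvalue of the Cosserat operator replaces the Green function, and the a priori
estimates reduce to one differential inequality for the velocity and one for the
density. The solutions are constructed from a system with a mass sink. The
regularity stated by Huang, Xin and Yan needs a correction at $t=0$. We prove the
corrected statement and give counterexamples to the uncorrected one.
\end{abstract}

\maketitle

\section{Introduction}

There are two main theories of global weak solutions for viscous isentropic flows.
Lions \cite{L} and Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP} constructed
solutions of finite energy for large data. Hoff \cite{H95,H02,H05} constructed more
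regular solutions for data of small energy, in the whole space or under slip
boundary conditions; see also Huang, Li and Xin \cite{HLX}. In Hoff's theory the
density is controlled through the effective viscous flux, which is smoother than
the pressure.

Under the no-slip condition the flux has a harmonic part that is no smoother than
the pressure. Perepelitsa \cite{P} controlled this part for positive densities that
are H\"older continuous at the boundary. Huang, Xin and Yan \cite{HXY} allowed
vacuum and rough densities in a disc by estimating the density in $L^q$, as Bresch
and Burtea \cite{BB} had done for anisotropic viscosity on the torus. Their proof
rests on the Green function and on an estimate for a boundary integral of the flux.
Wang and Zhong treated the half-plane \cite{WZ1} and then the disc \cite{WZ2}, for
$H^1_0$ velocities. The paper \cite{WZ2} is the closest to ours. It allows any
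$q>4\gamma$ when the bulk viscosity is large, and it removes the boundary integral
by representing only the part of the flux that the pressure generates. It still uses
the Green function, energy estimates integrated over the whole time axis, and
Zlotnik's lemma. The proof below needs none of these.

Let $\Om$ be the unit disc. We consider
\begin{equation}\label{ns}
\left\{\begin{aligned}
&\rho_t+\dv(\rho u)=0,\\
&(\rho u)_t+\dv(\rho u\otimes u)+\na p=Lu:=\mu\Delta u+\lambda\na\dv u,\\
&u|_{\partial\Om}=0,\qquad(\rho,\rho u)|_{t=0}=(\rho_0,\rho_0u_0),
\end{aligned}\right.
\end{equation}
with $p=a\rho^\gamma$, $a>0$ and $\gamma>1$. We write $\int$ for the integral over
$\Om$, $\|\cdot\|_r$ for the norm of $L^r(\Om)$, and
\[
\dot f=f_t+u\cdot\na f,\quad\sigma=\min\{1,t\},\quad
B(u,v)=\int\mu\na u:\na v+\lambda\dv u\dv v.
\]
For a nonnegative function of time, $[f]=\sup_{t\ge0}\int_t^{t+1}f$. With
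$\bar\rho$ the mean of $\rho_0$, the energy is
\[
E=\int\tfrac12\rho|u|^2+G(\rho),\qquad
G(\rho)=\rho\int_{\bar\rho}^{\rho}\frac{p(s)-p(\bar\rho)}{s^2}\,ds,
\]
and $E_0$ is its initial value. A weak solution is a distributional solution of
\eqref{ns} with $\rho\ge0$ and $u\in L^2(0,\infty;H^1_0)$, for which $\rho$ and
$\rho u$ are weakly continuous in time and $E(t)+\int_0^tB(u,u)\le E_0$.

Let $\kappa_j$ be the Dirichlet eigenvalues of $-\Delta$. For
$\frac12<\beta\le1$, the space $H^\beta_0$ of $H^\beta$ functions with zero trace
carries the equivalent norm $(\sum\kappa_j^\beta|c_j|^2)^{1/2}$, where $c_j$ are the
eigenfunction coefficients. With $\Delta^{-1}$ the Dirichlet inverse, put
\[
Ag=\dv\Delta^{-1}\na g-g,\qquad\theta=\frac{2\mu}{2\mu+\lambda},\qquad\nu=\mu+\lambda,
\]
and let $\Lambda(s)$ be the norm of $A$ on the functions of mean zero in $L^s$.

\medskip\noindent{\bf Assumptions.} Let $q\ge12\gamma$, $\beta\in(\frac12,1]$,
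$\mu>0$, $\lambda\ge0$, and
\begin{gather}
\theta\Lambda(s)<1,\qquad s=1+q/\gamma,\label{visc}\\
\rho_0\ge0,\qquad\|\rho_0\|_q\le\hat\rho,\qquad\|u_0\|_{H^\beta_0}\le M.\label{data}
\end{gather}
Set $q'=q/(q-1)$ and $\vt=(1-\beta)q'$, so that $0\le\vt<\frac35$.

\begin{theorem}\label{main}
There is $\eps>0$, depending only on
$\mu,\lambda,a,\gamma,q,\beta,\bar\rho,\hat\rho,M$, such that for $E_0\le\eps$ the
problem \eqref{ns} has a global weak solution with
\begin{gather}
\rho\in L^\infty(0,\infty;L^q)\cap C([0,\infty);L^r)\quad(1\le r<q),\label{dens}\\
\sup_{t>0}\sigma^\vt\big(\|\na u\|_2^2+\sigma\|\sqrt\rho\dot u\|_2^2\big)
+\Big[\sigma^\vt\big(\|\sqrt\rho\dot u\|_2^2+\sigma\|\na\dot u\|_2^2\big)\Big]\le C.
\label{bounds}
\end{gather}
Moreover $u\in C((0,\infty);H^1_0)$, and $\rho\dot u\in L^2((\tau,T)\times\Om)$ for
$0<\tau<T$. If $\beta=1$, then $u\in C([0,\infty);H^1_0)$. If $\rho_0$ is bounded,
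then \eqref{bounds} holds with $\vt=1-\beta$, and when $\beta=1$ one may also take
$\tau=0$.
\end{theorem}

\begin{remark}\label{compare}
Theorem 1.1 of \cite{HXY} takes $1<\gamma<2$ and $q=12\gamma/(\gamma-1)$. It assumes
$\theta\Lambda(s)\le\frac14$, with a constant $\Lambda$ at least as large as ours,
and a second restriction on the viscosities. As $\Lambda\ge\frac12$ by the proof of
Lemma \ref{flux}, these hypotheses imply ours. The conclusion printed there is
\eqref{dens} together with
\begin{equation}\label{printed}
u\in C([0,\infty);H^\beta),\qquad
\rho\dot u,\ \sigma^{1/2}\na\dot u\in L^2((0,T)\times\Om).
\end{equation}
Theorem \ref{main} gives all of \eqref{printed} on $t\ge\tau$, for every $\tau>0$.
For $\beta=1$ it gives \eqref{printed} down to $t=0$, with $\sqrt\rho\dot u$ in place
of $\rho\dot u$ if $\rho_0$ is unbounded. In the remaining cases we do not prove
\eqref{printed} at $t=0$, because it is false there: see Section \ref{s:zero}. What
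\cite[Lemma 4.1]{HXY} derives near $t=0$ is \eqref{bounds} with $\vt=1-\beta$, by an
argument that uses $\|\rho_0\|_\infty$.
\end{remark}

In \cite{HXY} the passage from estimates to existence is left to a standard
argument. However, the continuation criterion of \cite{SZ} requires a bounded
density, and an $L^q$ bound does not provide one. We therefore work with the system
\begin{equation}\label{reg}
\rho_t+\dv(\rho u)=-\rho h,\qquad\rho\dot u+\na p=Lu,\qquad h=\chi(\rho-n)|\dv u|,
\end{equation}
with $u|_{\partial\Om}=0$. Here $n\ge\bar\rho+1$, and $\chi$ is smooth, takes values
in $[0,1]$, vanishes on $(-\infty,0]$ and equals $1$ on $[1,\infty)$. The sink keeps
$\rho$ below $n+1$. Another scheme based on truncation is in \cite{CMZ}. Strong
solutions of \eqref{reg} are defined in Section \ref{s:strong}, and they obey the
following bootstrap statement.

\begin{proposition}\label{boot}
There are $R>(\hat\rho+1)^q$ and $\eps>0$, independent of $n$ and $T$, with the
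following property. Let $(\rho,u)$ be a strong solution of \eqref{reg} on $[0,T]$
with $\|\rho(0)\|_q\le\hat\rho+1$, $\|u(0)\|_{H^\beta_0}\le M$ and $E(0)\le2\eps$.
If $\int\rho^q\le R$ on $[0,T]$, then $\int\rho^q\le R-1$ on $[0,T]$, and
\eqref{bounds} holds on $[0,T]$ with $C$ independent of $n$ and $T$.
\end{proposition}

Three observations make the proof short. First, the harmonic part of the flux is
determined by one eigenvalue of $\dv\Delta^{-1}\na$, which goes back to E.~and
F.~Cosserat \cite{Cos}. Second, the pressure damps $\int\rho^q$, so the velocity has
to be small only on time intervals of length one. This removes the estimate of
$\int_0^\infty\|p-\bar p\|_4^4\,dt$ in \cite{HXY}, and with it the second restriction
on the viscosities. Third, the inequality
$\|\sqrt\rho\dot u\|_2^2\le C(\|\na u\|_2+\|p-p(\bar\rho)\|_2)\|\na\dot u\|_2$ merges
Hoff's two estimates into one. Thus a single bootstrap hypothesis suffices, where
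\cite{HXY} has three.

\section{Preliminaries}

\subsection{Splitting of the velocity}
Let $L^{-1}$ be the Dirichlet inverse of $L$. For $1<r<\infty$,
\begin{gather}
\|L^{-1}f\|_{W^{2,r}}\le C\|f\|_r,\qquad\|\na L^{-1}\na g\|_r\le C\|g\|_r,\label{ell}\\
\|\na L^{-1}\na g\|_\infty\le C(1+\|g\|_\infty)\log(e+\|\na g\|_6).\label{log}
\end{gather}
For \eqref{ell} see \cite{ADN}. Inequality \eqref{log} combines the BMO estimate of
\cite{Acq} with the logarithmic Sobolev inequality; see \cite{SZ} and
\cite[Section 2]{SWZ}. As in \cite{SWZ,HXY}, we write the momentum equation as
\[
u=v+w,\qquad v=L^{-1}\na p,\qquad w=L^{-1}(\rho\dot u).
\]
If $\|\rho\|_{12}\le C$ and $f\in H^1_0$, then
\begin{equation}\label{hold}
\|\rho f\|_{8/5}\le C\|\sqrt\rho f\|_2,\qquad
\|\rho f\|_{5/2}\le C\|\sqrt\rho f\|_2^{2/3}\|\na f\|_2^{1/3}.
\end{equation}
Both follow from H\"older's inequality. For the second, write
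$\rho|f|=(\sqrt\rho|f|)^{2/3}\rho^{2/3}|f|^{1/3}$ and use $H^1_0\subset L^{30}$.

We shall also use that, for nonnegative functions of time,
\begin{equation}\label{ode}
y'+y+g\le f\quad\Longrightarrow\quad\sup y\le y(0)+2[f],\quad[g]\le y(0)+3[f].
\end{equation}

\subsection{The effective viscous flux on the disc}
The next formula is the pressure part of \cite[Lemma 2.2]{HXY}. The idea of treating
this part alone is that of \cite[Lemma 2.5]{WZ2}.

\begin{lemma}\label{flux}
If $g\in L^2$ has mean zero and $v=L^{-1}\na g$, then $\nu\dv v=g+\theta Ag$.
\end{lemma}

\begin{proof}
Let $S=\dv\Delta^{-1}\na=A+I$. If $H$ is a homogeneous harmonic polynomial of degree
$k\ge1$, then
\[
\Delta\big((|x|^2-1)\na H\big)=4k\na H,\qquad\dv\big((|x|^2-1)\na H\big)=2kH,
\]
so $SH=H/2$. By density, the same holds for every harmonic $H\in L^2$ of mean zero.

The function $F=\nu\dv v-g$ has mean zero, and the divergence of $Lv=\na g$ shows
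that it is harmonic. From $\mu\Delta v=\na(g-\lambda\dv v)$ we get
$\mu\dv v=S(g-\lambda\dv v)$. Substituting $\dv v=(F+g)/\nu$ gives
$\mu F+\lambda SF=\mu Ag$. Since $SF=F/2$, this says $F=\theta Ag$.
\end{proof}

\begin{remark}
The disc is used nowhere else, and we need only $\|F\|_s\le\kappa\|g\|_s$ with
$\kappa<1$. In any smooth bounded planar domain, the Stokes estimate
\cite[Theorem IV.6.1]{G} gives $\|g-\lambda\dv v\|_s\le C\mu\|\dv v\|_s$, with $C$
depending only on $s$ and the domain. Hence
$\|F\|_s\le(C+1)\frac\mu\nu\|F+g\|_s$, and Theorem \ref{main} holds there too when
$\lambda/\mu$ is large.
\end{remark}

\subsection{Strong solutions of the regularized system}\label{s:strong}
The space
\[
\EE_T=L^6(0,T;W^{2,6}\cap H^1_0)\cap W^{1,6}(0,T;L^6)
\]
embeds into $C([0,T];W^{5/3,6})$, and compactly into $C([0,T];C^1(\overline\Om))$.
We use maximal regularity in the following form \cite{Sol,DHP}. If $\varrho$ is
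positive and continuous on $[0,T]\times\overline\Om$, then
$u\mapsto(\varrho u_t-Lu,u(0))$ is an isomorphism from $\EE_T$ onto
$L^6((0,T)\times\Om)\times(W^{5/3,6}\cap H^1_0)$.

A \emph{strong solution} of \eqref{reg} on $[0,T]$ has $u\in\EE_T$,
$\rho\in L^\infty W^{1,6}$, $\rho_t\in L^\infty L^6$, and $0<\rho\le n+1$ on
$[0,T]\times\overline\Om$.

\begin{lemma}\label{local}
Let $\rho_0\in W^{1,6}$ with $0<\rho_0\le n+1$ on $\overline\Om$, and let
$u_0\in W^{5/3,6}\cap H^1_0$. Then \eqref{reg} has a strong solution with these data
for some $T>0$. Every strong solution has $t^{1/2}\dot u\in L^2(0,T;H^1_0)$.
\end{lemma}

\begin{proof}
Given $b\in\EE_T$, solve
$\rho_t+b\cdot\na\rho=-\rho\,(\dv b+\chi(\rho-n)|\dv b|)$ along characteristics.
The right side is nonpositive where $\rho\ge n+1$, and $|\na|\dv b||\le|\na\dv b|$.
Hence
\begin{equation}\label{transport}
\begin{gathered}
\min\rho_0\,\exp\Big(-2\int_0^t\|\dv b\|_\infty\Big)\le\rho\le n+1,\\
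\tfrac d{dt}\|\na\rho\|_6\le C_n\big(\|\na b\|_\infty\|\na\rho\|_6+\|\na^2b\|_6\big).
\end{gathered}
\end{equation}
Define $u\in\EE_T$ by $u(0)=u_0$ and
\[
\rho_0u_t-Lu=(\rho_0-\rho)b_t-\rho\,b\cdot\na b-\na p(\rho).
\]
Let $u^*$ solve the same problem with right side zero. Let $\mathcal B$ be the set of
$b$ with $b(0)=u_0$ and $\|b-u^*\|_{\EE_T}\le1$. For functions vanishing at $t=0$,
the embedding and regularity constants are uniform in $T\le1$. So for
$b\in\mathcal B$ the norms of $\rho$ in $L^\infty W^{1,6}$ and of $\rho_t$ in
$L^\infty L^6$ are uniformly bounded, and $\sup|\rho-\rho_0|\to0$ as $T\to0$. The
right side above therefore tends to zero in $L^6((0,T)\times\Om)$, uniformly in $b$.
Thus $b\mapsto u$ maps $\mathcal B$ into itself for small $T$. By the compact
embedding, weak convergence of $b$ implies uniform convergence of $\rho$, so the map
is weakly continuous. The Schauder--Tychonoff theorem gives a fixed point.

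For a strong solution, the time derivative of $\rho u\cdot\na u+\na p$ lies in
$L^2H^{-1}$. The difference quotients $z$ of $u$ in time thus have $\rho z_t-Lz$
bounded in $L^2H^{-1}$, and testing with $tz$ bounds $t^{1/2}z$ in $L^2H^1_0$.
Finally, $u\cdot\na u\in L^2H^1_0$.
\end{proof}

For a strong solution we have $|\dot p|\le2\gamma p|\dv u|$ and
\begin{equation}\label{kin}
\frac d{dt}\int\rho|f|^2=2\int\rho\dot f\cdot f-\int\rho h|f|^2 .
\end{equation}
If $b$ is smooth on $(0,\infty)$ and nondecreasing on $[n,\infty)$, then also
\begin{equation}\label{ren}
\frac d{dt}\int b(\rho)\le-\int\big(\rho b'(\rho)-b(\rho)\big)\dv u.
\end{equation}

\section{A priori estimates of $\na u$ and $\dot u$}\label{s:apriori}

In Sections \ref{s:apriori}--\ref{s:dens}, $(\rho,u)$ is as in Proposition
\ref{boot}, with $R$ still to be chosen and $\eps\le1$. Constants may depend on $R$,
but not on $n$, $T$ or $\eps$. By $o(1)$ we mean a quantity that tends to zero with
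$\eps$, uniformly in the solution. Norms are taken to be zero for $t>T$.

Let $P=p-p(\bar\rho)=\rho G'-G$. Adding \eqref{kin} for $f=u$ and \eqref{ren} for
$b=G$ gives
\begin{equation}\label{energy}
E(t)+\int_0^tB(u,u)\le E(0)\le2\eps.
\end{equation}
For every $\kappa>0$ we have $|P|\le\kappa+C_\kappa G(\rho)$, so $\|P\|_1=o(1)$.
Also $\|p\|_{12}\le C$. By interpolation there is a constant $\delta=o(1)$ with
$\|P\|_8\le\delta$ and $\eps\le\delta^2$. Define
\[
X^2=\tfrac12B(u,u)-\int P\dv u+C_*\delta^2,\qquad
Y=\|\sqrt\rho\dot u\|_2,\qquad Z=\|\na\dot u\|_2,
\]
with $C_*$ so large that $X^2$ is comparable to $\|\na u\|_2^2+\delta^2$. By
\eqref{energy}, $[X^2]=o(1)$. By \eqref{ell}, \eqref{hold} and
$W^{2,8/5}\subset W^{1,8}$,
\begin{equation}\label{L8}
\|\na u\|_8\le C(Y+\delta).
\end{equation}
Testing the momentum equation with $\dot u$ gives
\begin{equation}\label{YXZ}
Y^2=-B(u,\dot u)+\int P\dv\dot u\le CXZ.
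\end{equation}

We now use the two energy identities of Hoff \cite{H95}.

\begin{lemma}\label{hoff}
For almost every $t\in(0,T)$,
\begin{align}
(X^2)'+\tfrac12Y^2&\le C(X^2+X^5),\label{first}\\
(Y^2)'+\mu Z^2&\le C(X^2+X^8).\label{second}
\end{align}
\end{lemma}

\begin{proof}
\step1 We have $\frac d{dt}\int f=\int(\dot f+f\dv u)$, and the material derivative
of $\na u$ is $\na\dot u-\na u\,\na u$. With the identity in \eqref{YXZ}, this yields
\begin{align*}
(X^2)'+Y^2&\le C\int|\na u|^3+(1+p)|\na u|^2\\
&\le C\|\na u\|_2^{5/3}\|\na u\|_8^{4/3}+C\|\na u\|_2\|\na u\|_8 .
\end{align*}
Now \eqref{first} follows from \eqref{L8} and Young's inequality.

\step2 Write $\rho\dot u_i=\partial_j\Sigma_{ij}$, where
$\Sigma_{ij}=\mu\partial_ju_i+(\lambda\dv u-p)\delta_{ij}$. The identity
\[
\partial_t\partial_j\Sigma_{ij}+\partial_k(u_k\partial_j\Sigma_{ij})
=\partial_j\big(\dot\Sigma_{ij}+\Sigma_{ij}\dv u-\Sigma_{ik}\partial_ku_j\big)
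\]
shows that
\[
(\rho\dot u)_t+\dv(\rho\dot u\otimes u)=L\dot u+\dv Q,\qquad
|Q|\le C\big(|\na u|^2+p|\na u|\big).
\]
By Lemma \ref{local} this equation holds in $L^2_{\rm loc}((0,T];H^{-1})$ and may be
tested with $\dot u$. We obtain
\[
\tfrac12(Y^2)'+B(\dot u,\dot u)=\tfrac12\int\rho h|\dot u|^2-\int Q:\na\dot u .
\]
By \eqref{L8} and \eqref{YXZ}, $\|\na u\|_8\le C(X^{1/2}Z^{1/2}+X)$. Therefore
\begin{align*}
\|Q\|_2&\le C\big(\|\na u\|_2^{2/3}\|\na u\|_8^{4/3}+\|\na u\|_8\big)\\
&\le C\big(X^{4/3}Z^{2/3}+X^2+X^{1/2}Z^{1/2}+X\big).
\end{align*}
By \eqref{hold} and \eqref{YXZ},
\[
\int\rho h|\dot u|^2\le\|\dv u\|_2\|\rho\dot u\|_{5/2}\|\dot u\|_{10}
\le CXY^{2/3}Z^{4/3}\le CX^{4/3}Z^{5/3}.
\]
Young's inequality gives \eqref{second}.
\end{proof}

\section{Short time and long time estimates of $\na u$}

For $\beta<1$ we compare $u$ with a fixed truncation of its initial value. This takes
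the place of the interpolation between auxiliary linear problems in \cite{H02,HXY}.

\begin{lemma}\label{layer}
If $\beta<1$, then $\int_0^1t^{\vt-1}X^2\,dt\le C$.
\end{lemma}

\begin{proof}
Fix $\tau\in(0,2)$. Let $c_j$ be the coefficients of $u(0)$, and let $U$ be the part
of its expansion with $\kappa_j\le\tau^{-q'}$. Put $K=\|\na U\|_2$. Then
$K^2\le M^2\tau^{-\vt}$, so $\tau K^3\le C$. For $f=u-U$, \eqref{kin} gives
\[
\tfrac12\tfrac d{dt}\|\sqrt\rho f\|_2^2+B(f,f)
\le-B(U,f)+\int P\dv f-\int\rho(u\cdot\na U)\cdot f.
\]
By \eqref{hold}, the last term is at most
\[
K\|\rho f\|_{5/2}\|u\|_{10}
\le C\big(K^3\|\sqrt\rho f\|_2^2\big)^{1/3}\big(\|\na f\|_2+K\big)^{4/3}.
\]
Hence
\[
\tfrac d{dt}\|\sqrt\rho f\|_2^2+\mu\|\na f\|_2^2
\le C\big(K^3\|\sqrt\rho f\|_2^2+K^2+1\big).
\]
Apply Gronwall's lemma on $(0,\tau)$ and the embedding $H^{1/q}\subset L^{2q'}$:
\[
\int_0^\tau X^2\le C\big(\|u(0)-U\|_{2q'}^2+\tau K^2+\tau\big)
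\le C\tau+C\sum_j|c_j|^2\min\{\kappa_j^{1/q},\tau\kappa_j\}.
\]
Multiply by $\tau^{\vt-2}$ and integrate over $(0,2)$. The lemma follows from
Fubini's theorem and
$\int_0^\infty\tau^{\vt-2}\min\{\kappa^{1/q},\tau\kappa\}\,d\tau=C\kappa^\beta$.
\end{proof}

If $\rho(0)$ is bounded, the same proof with $q=\infty$ gives the lemma for
$\vt=1-\beta$, with $C$ depending on $\|\rho(0)\|_\infty$.

\begin{lemma}\label{vel}
If $\eps$ is small, then \eqref{bounds} holds on $[0,T]$, and
$\big[\|\rho\dot u\|_{5/2}\big]=o(1)$.
\end{lemma}

\begin{proof}
For $0\le\alpha<1$ put $\Psi_\alpha=\sigma^\alpha(X^2+\frac18\sigma Y^2)$. Lemma
\ref{hoff} gives
\begin{equation}\label{key}
\Psi_\alpha'+\Psi_\alpha+\tfrac18\sigma^\alpha(Y^2+\mu\sigma Z^2)
\le\alpha\sigma^{\alpha-1}X^2+C\sigma^\alpha X^2(1+X^3+\sigma X^6).
\end{equation}
Since $Y\in L^2(0,T)$, we have $tY^2\to0$ along some sequence $t\to0$. Starting from
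these times, we may integrate \eqref{key} with $\Psi_\alpha(0)=0$ for $\alpha>0$ and
$\Psi_0(0)=X(0)^2$.

\step1 Take $\alpha=\frac35$ and $m=\sigma^{-2/5}X^2$. As $\vt<\frac35$, H\"older's
inequality between Lemma \ref{layer} and $[X^2]=o(1)$ gives $[m]=o(1)$. (If
$\beta=1$, use that lemma with $\beta=\frac34$.) The right side of \eqref{key} is at
most
\[
Cm(1+\sigma^2X^6)\le Cm(1+\Psi_{3/5}^3).
\]
By \eqref{ode}, $\Psi_{3/5}\le C[m]$ as long as $\Psi_{3/5}\le1$. For small $\eps$
it therefore never reaches $1$, and
\begin{equation}\label{small}
\sup\Psi_{3/5}+\big[\sigma^{3/5}(Y^2+\sigma Z^2)\big]=o(1).
\end{equation}
By \eqref{hold},
\[
\|\rho\dot u\|_{5/2}\le CY^{2/3}Z^{1/3}
\le C\sigma^{-7/15}\big(\sigma^{3/5}(Y^2+\sigma Z^2)\big)^{1/2}.
\]
Since $\sigma^{-14/15}$ is locally integrable, $[\|\rho\dot u\|_{5/2}]=o(1)$.

\step2 For $t\ge1$, \eqref{bounds} is contained in \eqref{small}. For $t\le1$ take
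$\alpha=\vt$. Since $X^2\le t^{-3/5}$, the right side of \eqref{key} is at most
$\vt t^{\vt-1}X^2+Ct^{-9/10}\Psi_\vt$. Apply Gronwall's lemma, using Lemma
\ref{layer} if $\beta<1$ and $X(0)\le C$ if $\beta=1$.
\end{proof}

\section{Estimate of $\|\rho\|_q$}\label{s:dens}

\begin{proof}[Proof of Proposition \ref{boot}]
Let $N=\int\rho^q$ and $H=\|\rho\|_{q+\gamma}$, and let $\bar p$ be the mean of $p$.
The constants $C_0$ and $C_1$ below do not depend on $R$. Since $p\le C_0(1+G)$,
\eqref{energy} bounds $\bar p$ independently of $R$. Note that
$\|\rho^q\|_{s/(s-1)}=H^q$ and $\|p\|_s=aH^\gamma$. Lemma \ref{flux} with
$g=p-\bar p$ gives
\[
\nu\int\rho^q\dv v\ge aH^{q+\gamma}-\bar pN-\theta\Lambda(s)H^q\|p-\bar p\|_s
\ge a\big(1-\theta\Lambda(s)\big)H^{q+\gamma}-C_0H^q.
\]
By \eqref{visc} and $N\le C_0H^q$, it follows that
$(q-1)\int\rho^q\dv v\ge N-C_1$. Now use \eqref{ren} with $b=\rho^q$, and the
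embedding $W^{2,5/2}\subset W^{1,\infty}$:
\[
N'+N\le C_1+(q-1)R\,\|\dv w\|_\infty\le C_1+C\|\rho\dot u\|_{5/2}.
\]
By \eqref{ode} and Lemma \ref{vel}, $N\le(\hat\rho+1)^q+2C_1+o(1)$. Choose
$R=(\hat\rho+1)^q+2C_1+2$, and then choose $\eps$ small.
\end{proof}

\section{Proof of Theorem \ref{main}}

If $\beta=1$, we first replace $u_0$ by the unique minimizer of
\[
\Phi(U)=\tfrac12B(U,U)-\int p(\rho_0)\dv U
\quad\text{on}\quad\{U\in H^1_0:\rho_0U=\rho_0u_0\}.
\]
This changes $u_0$ only on the vacuum set. It leaves $\rho_0u_0$ and $E_0$ unchanged,
and replaces $M$ by a constant depending on $M$ and $\hat\rho$.

Choose smooth $\rho_{0,n}\to\rho_0$ in $L^q$ with $0<\rho_{0,n}\le n$ on
$\overline\Om$, uniformly bounded if $\rho_0$ is bounded. Let $u_{0,n}$ be the partial
sums of the eigenfunction expansion of $u_0$. We keep the same $\bar\rho$ in $G$. The
energies converge to $E_0$, so these data are as in Proposition \ref{boot} for large
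$n$.

\step1 \emph{The regularized solutions are global.} We follow the continuation
argument of \cite{SZ,SWZ}. Let $(\rho,u)$ be a maximal strong solution of
\eqref{reg}, defined on $[0,T^*)$. By Proposition \ref{boot} and continuity,
$\int\rho^q\le R$ and \eqref{bounds} hold on $[0,T^*)$.

Suppose that $T^*<\infty$. Near $T^*$ we have $Z\in L^2$ and, by \eqref{L8},
$u\in L^\infty W^{1,8}$. Put $y=e+\|\na\rho\|_6$. Since $\rho\le n+1$, \eqref{ell}
and \eqref{log} give
\[
\|\na u\|_\infty\le C_n(Z+\log y),\qquad\|\na^2u\|_6\le C_n(Z+y).
\]
By \eqref{transport}, $y'\le C_n(1+Z)\,y\log y$. So $y$ is bounded, and then $\rho$
is bounded away from zero. It follows that $\rho_t$ and $\rho u\cdot\na u+\na p$ lie
in $L^\infty(0,T^*;L^6)$, and that $\rho$ is positive and continuous on
$[0,T^*]\times\overline\Om$. Maximal regularity gives $u\in\EE_{T^*}$. Lemma
\ref{local} now extends the solution past $T^*$, a contradiction.

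\step2 \emph{Weak limits.} Call these solutions $(\rho_n,u_n)$, and fix $0<\tau<T$.
On $(\tau,T)$, $u_n$ is bounded in $L^\infty W^{1,8}$, $\dot u_n$ in $L^2H^1_0$, and
so $\partial_tu_n$ in $L^2L^2$. Along a subsequence, $u_n\to u$ uniformly on every
$[\tau,T]\times\overline\Om$, and $\dot u_n\rightharpoonup\dot u$ in
$L^2(\tau,T;H^1_0)$. Since $\|\na u_n\|_2^2\le C\sigma^{-\vt}$, we also have
$u_n\to u$ weakly in $L^2(0,T;H^1_0)$ and strongly in $L^2(0,T;L^r)$ for $r<\infty$.

The sink disappears in the limit, because
\[
0\le\rho_nh_n\le n^{-1}\rho_n^2|\dv u_n|\to0\quad\text{in }L^2(0,T;L^{4/3}).
\]
By the mass equation and the Arzel\`a--Ascoli theorem, we may assume that
$\rho_n\to\rho$ in $C([0,T];L^q_{\rm weak})$, hence in $C([0,T];H^{-1})$. The limit
$(\rho,u)$, extended by zero, solves the mass equation in the whole plane, with
$\rho\in L^\infty L^q$ and $u\in L^2H^1$. By the DiPerna--Lions theory
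(\cite{DL}, \cite[Section 6.2]{NS}), such a solution is renormalized and belongs to
$C([0,T];L^r)$ for $r<q$. This gives \eqref{dens} and
\begin{equation}\label{entropy}
\int\rho\log\rho\,(t)=\int\rho_0\log\rho_0-\int_0^t\!\!\int\rho\dv u.
\end{equation}

\step3 \emph{Strong convergence of the density.} This is the argument of Lions
\cite{L}. The flux $F_n=\nu\dv u_n-p(\rho_n)$ is bounded in $L^2((0,T)\times\Om)$ and
satisfies $\Delta F_n=\dv(\rho_n\dot u_n)$. By \eqref{hold} and interior regularity,
it is bounded in $L^2(\tau,T;H^1_{\rm loc})$. So $(\rho_n-\rho)F_n\to0$ in
distributions, and hence weakly in $L^{4/3}((0,T)\times\Om)$, where it is bounded.
Moreover $(\rho_n-\rho)p(\rho_n)\ge(\rho_n-\rho)p(\rho)\rightharpoonup0$. Therefore
\[
\liminf_n\int_0^t\!\!\int\rho_n\dv u_n\ge\lim_n\int_0^t\!\!\int\rho\dv u_n
=\int_0^t\!\!\int\rho\dv u.
\]
Comparing \eqref{ren} for $b=\rho\log\rho$ with \eqref{entropy}, we find
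\[
\limsup_n\int\rho_n\log\rho_n\,(t)\le\int\rho\log\rho\,(t).
\]
By strict convexity, $\rho_n(t)\to\rho(t)$ in $L^1$, hence in $L^r$ for $r<q$, for
every $t$. We can now pass to the limit in
\[
(\rho_nu_n)_t+\dv(\rho_nu_n\otimes u_n)+\na p(\rho_n)=Lu_n-\rho_nh_nu_n
\]
with its initial data, and in \eqref{energy} and \eqref{bounds}. Thus $(\rho,u)$ is a
weak solution satisfying \eqref{bounds}. By \eqref{hold},
$\rho\dot u\in L^2((\tau,T)\times\Om)$.

\step4 \emph{Continuity in time.} By \eqref{dens}, $v\in C([0,\infty);H^1_0)$. On
$[\tau,T]$, $w=u-v$ is continuous in $L^2$ and bounded in $W^{2,8/5}$, which embeds
compactly in $H^1$. Hence $u\in C((0,\infty);H^1_0)$.

Let $\beta=1$. Then $X\le C$, so \eqref{first} gives $X(t)^2\le X(0)^2+Ct$ for the
regularized solutions. In the limit, since $p(t)\to p(\rho_0)$ in $L^2$, we get
$\limsup_{t\to0}\Phi(u(t))\le\Phi(u_0)$. Every weak $H^1_0$ limit point $U$ of $u(t)$
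as $t\to0$ satisfies $\rho_0U=\rho_0u_0$. By minimality, $U=u_0$ and
$\Phi(u(t))\to\Phi(u_0)$. So $u(t)\to u_0$ strongly in $H^1_0$.

Finally let $\rho_0\le K$. The exponent $\vt=1-\beta$ was obtained after Lemma
\ref{layer}. If $\beta=1$, the renormalized equation and \eqref{L8} give
\[
\|(\rho-K)^+(t)\|_4\le\int_0^t\|\rho\dv u\|_4\le Ct^{1/2}\qquad(t\le1).
\]
Since $\rho\le\sqrt{K\rho}+(\rho-K)^+$, we obtain
$\|\rho\dot u\|_2\le C(Y+t^{1/2}Z)\in L^2(0,1)$. \qed

\section{Counterexamples at the initial time}\label{s:zero}

This section is not part of the proof. It justifies Remark \ref{compare}.

\begin{proposition}
For each of the following statements there are data satisfying \eqref{data}, with
$\bar\rho=1$, fixed $\hat\rho$ and $M$, and arbitrarily small $E_0$, for which it is
true.
\begin{enumerate}
\item[(a)] $\beta<1$, $\rho_0\equiv1$, and no weak solution satisfies \eqref{dens}
and \eqref{printed}.
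\item[(b)] $\beta=1$, and no weak solution with \eqref{dens} and
$u\in L^\infty(0,1;H^1_0)$ has $\rho\dot u\in L^2((0,1)\times\Om)$.
\item[(c)] $\beta<1$, and no weak solution with \eqref{dens} and \eqref{bounds} is
bounded in $H^\beta$ for $0<t<1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Suppose that \eqref{dens} and \eqref{printed} hold. On $(0,1)$ we then have
$w\in L^2H^2$, $\na u\in L^2L^8$, $u\in L^\infty L^4$ and $t^{1/2}\dot u\in L^2L^4$.
The renormalized equation gives
\[
\|\rho(t)-1\|_4\le\int_0^t\|(1+\rho)\dv u\|_4\le Ct^{1/2}.
\]
So $\dot u=\rho\dot u+(1-\rho)\dot u$ lies in $L^2L^2$, and so does $u_t$. From
$p_t=-\dv(pu)-(\gamma-1)p\dv u$, duality and \eqref{ell} give $v_t\in L^2L^2$. Hence
$w\in H^1L^2\cap L^2H^2\subset C([0,1];H^1)$, and $u_0\in H^1$. Any small
$u_0\in H^\beta_0\setminus H^1$ is thus a counterexample.

\smallskip
For (b) and (c), let $D_j$ be the disc with centre $x_j=(2^{-j},0)$ and radius
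$r=r_j=8^{-j}$, and put $\psi_j(x)=\psi((x-x_j)/r_j)$ for $\psi\in C_c^\infty(\Om)$.
We use only $j\ge J$. Off these discs $\rho_0$ is the constant that makes
$\bar\rho=1$. In both examples $E_0\to0$ as $J\to\infty$.

\smallskip
(b) Take $\psi=L\phi\ne0$ with $\phi\in C_c^\infty(\Om)^2$. Let $\rho_0=K:=j^3$ on
$D_j$ and $u_0=\sum j^{-1}\psi_j$. Suppose that $\rho\dot u\in L^2L^2$. Put
$m(t)=\int\rho u\cdot\psi_j$ and $t_*=Kr^2$, so that $m(0)=cj^2r^2$. We have
$m'=\int\rho\dot u\cdot\psi_j+\rho u\otimes u:\na\psi_j$ and
$\rho|u|^2\in L^\infty L^4$. For $t\le t_*$ this gives
\[
|m(t)-m(0)|\le Crt_*^{1/2}+Cr^{1/2}t_*\le Cj^{3/2}r^2.
\]
Let $\zeta\in C_c^\infty(D_j)$ be a cutoff at scale $r$ that equals $1$ on the
support of $\psi_j$. The renormalized equation gives
$\frac d{dt}\int(\rho-K)^2\zeta\le CK^2r^{1/2}$. As $\|u\|_{L^2(D_j)}\le Cr^{7/8}$,
\[
\Big|m(t)-K\int u\cdot\psi_j\Big|\le CK^{3/2}r^{17/8}\qquad(t\le t_*).
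\]
Finally, $\int u\cdot\psi_j=r^2\int(\rho\dot u\cdot\phi_j-p\dv\phi_j)$, whose mean
over $(0,t_*)$ is at most $Cr^2(K^{-1/2}+r^{1/2})$. Together these give
$j^2\le Cj^{3/2}$, which fails for large $j$.

\smallskip
(c) Take $\psi=(\psi^1,0)$ with $0\le\psi^1\not\equiv0$. Let
$\rho_0=j^{-1}r^{-2/q}$ on $D_j$ and $u_0=\sum j^{-2}r_j^{\beta-1}\psi_j$. Suppose
that $u$ is bounded in $H^\beta\subset L^{2/(1-\beta)}$. Put $\ell=r^{1/q'}$, let
$\zeta$ be a cutoff at scale $\ell$ that equals $1$ on $D_j$, and let
$m(t)=\int\rho u_1\zeta$. Then $m(0)=cj^{-3}\ell^2r^{\beta-1}$. Since $\rho|u|^2+p$
is bounded in $L^{2/(2-\beta)}$, the momentum equation gives
\[
|m'|\le C\|\na^2\zeta\|_{2/(1+\beta)}+C\|\na\zeta\|_{2/\beta}\le C\ell^{\beta-1}.
\]
So $m(t_*)\ge m(0)/2$ at $t_*=c'j^{-3}\ell^2(\ell/r)^{1-\beta}$. Since $\rho u$ is
bounded in $L^3$, the mass equation gives
$\int\rho(t_*)\zeta\le C\ell^2+Ct_*\ell^{1/3}\le C\ell^2$. By H\"older's inequality
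and \eqref{bounds}, for every $k>1$,
\[
m(t_*)\le C_k\ell^{2-2/k}\|\na u(t_*)\|_2\le C_k\ell^{2-2/k}t_*^{-\vt/2}.
\]
As $\ell^{-\vt}=r^{\beta-1}$, we arrive at
$1\le C_kj^4\ell^{-2/k}r^{(1-\beta)\vt/(2q)}$. For large $k$ this fails as
$j\to\infty$.
\end{proof}

\end{document}
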